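# Typical Error Exponents: An Exact Characterization for General Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cocco, Guillén i Fàbregas and Font-Segura gave a lower bound on the error exponent of a typical code from a pairwise-independent ensemble over an arbitrary channel. We prove a stronger bound in the same generality, together with a matching converse for independent codewords. Both hold at every blocklength with universal constants, for maximum-likelihood, mismatched and stochastic decoders. They determine the typical error exponent of any channel and codeword distribution at all but countably many rates, and this exponent can be strictly larger than the earlier bound. For memoryless channels we also find the exact exponent of the i.i.d. ensemble, the order of its polynomial prefactor at low rates, and the exact double-exponential rate of the probability of drawing an atypically good code. For finite-state channels that satisfy a mixing condition, we prove that the earlier bound is exact.

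## I. Introduction

The classical analysis of random codes bounds the error probability averaged over an ensemble [2]. At low rates this average is dominated by rare codes containing very close codewords, so it says little about the code that is actually drawn.

Barg and Forney [3] found the exponent of a typical code for the binary symmetric channel (BSC). For constant-composition codes over discrete memoryless channels (DMCs), it was bounded by Nazari *et al.* [4] and determined by Merhav [5]. Tamir *et al.* [7] showed that better codes are double-exponentially rare, with upper and lower bounds on the decay rate that differ in general. For the i.i.d. ensemble, Merhav [6] derived a lower bound and left its tightness open, and Truong *et al.* [8] studied concentration around the mean.

For arbitrary channels, Cocco, Guillén i Fàbregas and Font-Segura [1] showed that a code with pairwise-independent codewords attains, with high probability, a multi-letter version of $\max\{E_{\rm ex}(2R)+R,\,E_{\rm r}(R)\}$. To our knowledge, no converse was available in this generality.

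In this paper we characterize the quantiles of the error probability of a random code, for every channel, up to universal constants. The characterizing quantity is the random-coding union (RCU) bound [9] after deleting a set of codewords and a set of codeword pairs that are expected to occur at most $u$ times in the code. The result implies the main theorem of [1] with no loss in constants. The exponent it gives cannot be improved for the class of pairwise-independent ensembles. Like the bound of [1], it is multi-letter in general, and we evaluate it for memoryless and finite-state channels. Our converses concern random ensembles, not the best possible codes.

Several ingredients are borrowed. Excluding improbable pairs is the idea behind expurgation and packing lemmas [2], [3], [12]. The tightness of the RCU bound for the ensemble *average* is known [10], and non-asymptotic expurgated upper bounds appear in [11]. We use the sequential construction of [13] as a change of measure. The main new step is the converse. It is related to Janson's inequality [15] and to concentration bounds for submodular functions [14], and its exposure argument is in the spirit of the container method [16].

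Section II sets the notation and Section III proves the main results. Section IV treats memoryless channels and Section V finite-state channels. Three proofs are deferred to the Appendix.

## II. Preliminaries

Let $\mathcal X,\mathcal Y$ be finite alphabets (see Remark 3 for general ones). We write $x,x',y$ for sequences and $a,a',b$ for letters. The channel $W^n(y|x)$ and the codeword distribution $Q^n(x)$ need not be products. Logarithms are natural.

A random code $\mathsf C_n=(X_1,\dots,X_M)$ has $M\ge2$ codewords, each with law $Q^n$. The ensemble is called *pairwise independent* or *independent* when its codewords are. For equiprobable messages, let $P_{\rm e}$ be the error probability of $\mathsf C_n$ and let $E_n=-\frac1n\log P_{\rm e}$. In asymptotic statements $M=M_n$ and $R_n=\frac1n\log M_n\to R>0$. Codes of different lengths may be coupled arbitrarily.

We allow any decoder for which there is a function $r(x,x',y)\in[0,1]$ with the following property. If $x_m$ is sent and $y$ is received, the probability of a wrong decision lies between $c/2$ and $c$, where
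$$c=\min\Big\{1,\sum_{m'\ne m}r(x_m,x_{m'},y)\Big\}.\tag{1}$$
A decoder that maximizes a metric $q^n$, with ties broken uniformly or counted as errors, has $r=\mathbf 1\{q^n(x',y)\ge q^n(x,y)\}$. The choice $q^n=W^n$ is maximum-likelihood (ML) decoding. A stochastic decoder that selects $m$ with probability proportional to $q^n(x_m,y)>0$ has $r=\min\{1,q^n(x',y)/q^n(x,y)\}$.

Let $X,X'$ be independent with law $Q^n$, and let $Z_n(x,x')=\sum_y\sqrt{W^n(y|x)W^n(y|x')}$. Define
$$E_{\rm x}^n(\lambda)=-\frac\lambda n\log\mathbb E\big[Z_n(X,X')^{1/\lambda}\big],\tag{2}$$
$$E_0^n(\rho)=-\frac1n\log\sum_y\Big(\sum_xQ^n(x)W^n(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},\tag{3}$$
$$E_{\rm lb}^n(R)=\max\Big\{\sup_{\lambda\ge1}\big[E_{\rm x}^n(\lambda)-(2\lambda-1)R\big],\ \max_{0\le\rho\le1}\big[E_0^n(\rho)-\rho R\big]\Big\},\tag{4}$$
and $E_{\rm lb}(R)=\liminf_nE^n_{\rm lb}(R)$. The first term in (4) is $E^n_{\rm ex}(2R)+R$.

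Theorem 1 of [1] states that, for ML decoding and pairwise-independent codewords,
$$E_n>\max\Big\{E_{\rm x}^n(\lambda)-(2\lambda-1)R_n-\frac{\lambda\log\gamma}n,\ E_0^n(\rho)-\rho R_n-\frac{\log\gamma}n\Big\}\tag{5}$$
with probability at least $1-1/\gamma$, where $\lambda,\rho$ are the optimizers in (4).

## III. Main Result

The converse rests on two applications of the following lemma. Put $\alpha=1-e^{-1}$.

**Lemma 1.** *Let $0=F_0\le F_1\le\dots\le F_L$ be adapted to a filtration $(\mathcal F_j)$. Suppose that, for constants $D\ge0$ and $M\ge1$,*
$$M\,\mathbb E\big[\min\{1,F_j-F_{j-1}\}\,\big|\,\mathcal F_{j-1}\big]\ge D-F_{j-1},\qquad 1\le j\le L.\tag{6}$$
*Then, for $0\le s\le1$,*
$$\mathbb E[e^{-sF_L}]\le\exp\big\{-sD(1-e^{-\alpha L/M})\big\}.\tag{7}$$

*Proof.* By convexity, $e^{-sz}\le1-\alpha s\min\{1,z\}$ for $z\ge0$. With (6) and $1-z\le e^{-z}$, this gives
$$\mathbb E\big[e^{s(D-F_j)}\,\big|\,\mathcal F_{j-1}\big]\le e^{s(1-\alpha/M)(D-F_{j-1})}.$$
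Iterating from $j=L$ down to $j=1$ yields $\mathbb E[e^{s(D-F_L)}]\le e^{s(1-\alpha/M)^LD}$, which implies (7). ∎

**Definition 1.** For $x\in\mathcal X^n$ and $S\subseteq\mathcal X^n$, let
$$f_x(S)=\sum_yW^n(y|x)\min\Big\{1,\ M\sum_{x'\notin S}Q^n(x')r(x,x',y)\Big\}.\tag{8}$$
For $B\subseteq\mathcal X^n$ and $G\subseteq\mathcal X^n\times\mathcal X^n$, write $G_x=\{x':(x,x')\in G\}$ and
$$\kappa(B,G)=MQ^n(B)+M^2\,\mathbb P[(X,X')\in G],\qquad {\rm rcu}(B,G)=\sum_{x\notin B}Q^n(x)f_x(B\cup G_x).\tag{9}$$
For $u\ge0$, define
$$\varepsilon_n(M,u)=\min\{{\rm rcu}(B,G):\ \kappa(B,G)\le u\}.\tag{10}$$

Thus $\varepsilon_n(M,0)$ is the RCU bound with $M$ in place of $M-1$, and $\varepsilon_n$ is nonincreasing in $u$.

**Theorem 1.** *For every channel, codeword distribution, decoder satisfying (1), $M\ge2$ and $u>0$, the following hold.*

*(a) If the ensemble is pairwise independent, then for all $t>0$,*
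$$\mathbb P[P_{\rm e}\ge t]\le u+\frac{\varepsilon_n(M,u)}t.\tag{11}$$

*(b) If the ensemble is independent, then*
$$\mathbb P\Big[P_{\rm e}<\frac{\varepsilon_n(M,u)}{160}\Big]\le e^{-u/160}.\tag{12}$$

*(c) If the ensemble is independent and $u\le M/32$, then*
$$\mathbb P\big[P_{\rm e}\le8\,\varepsilon_n(M,u)\big]\ge\tfrac14e^{-80u}.\tag{13}$$

Parts (a) and (b) locate the error probability of the typical code. Parts (b) and (c) show that $\varepsilon_n(M,u)$ also describes the best $e^{-\Theta(u)}$ fraction of the ensemble. We have not optimized the constants.

*Proof.*

*a) Derivation of (11).* Fix $B,G$. Call a code *clean* if no codeword lies in $B$ and no pair $(X_m,X_{m'})$ with $m\ne m'$ lies in $G$. By the union bound, the code is clean with probability at least $1-\kappa(B,G)$.

Let $O$ be the set of pairs $(x,y)$ with $M\sum_{x'\notin B\cup G_x}Q^n(x')r(x,x',y)>1$. By (1), a clean code has $P_{\rm e}\le U$, where
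$$U=\frac1M\sum_{m:\,X_m\notin B}\sum_yW^n(y|X_m)\Big[\mathbf 1_O(X_m,y)+\mathbf 1_{O^c}(X_m,y)\sum_{\substack{m'\ne m\\X_{m'}\notin B\cup G_{X_m}}}r(X_m,X_{m'},y)\Big].$$
This is a sum of nonnegative terms, each involving at most two codewords. Pairwise independence gives $\mathbb E[U]\le{\rm rcu}(B,G)$. By Markov's inequality,
$$\mathbb P[P_{\rm e}\ge t]\le\Phi(t):=\min_{B,G}\Big\{\kappa(B,G)+\frac{{\rm rcu}(B,G)}t\Big\},\tag{14}$$
which implies (11).

*b) Derivation of (12).* We shall prove that, for every $t>0$,
$$\mathbb E\big[e^{-P_{\rm e}/t}\big]\le e^{-\Phi(t)/80}.\tag{15}$$
To see that this suffices, assume $\varepsilon=\varepsilon_n(M,u)>0$ and take $t=\varepsilon/u$. Every pair $(B,G)$ has $\kappa>u$ or ${\rm rcu}\ge\varepsilon$, so $\Phi(t)\ge u$. Markov's inequality then bounds the probability in (12) by $e^{u/160}e^{-u/80}$.

Let $L_1=\lfloor M/2\rfloor\ge M/3$ and $L_2=M-L_1\ge M/2$. We count only errors in which one of the first $L_1$ codewords is sent and one of the other $L_2$ competes with it. For $0\le i\le L_1$, put
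$$H_i(S)=\frac1{Mt}\sum_{m\le i}f_{X_m}(S),\qquad D_i=\min_S\{MQ^n(S)+H_i(S)\}.$$
Then $0=D_0\le D_1\le\dots\le D_{L_1}$.

*Step 1: exposing the competing codewords.* Condition on $X_1,\dots,X_{L_1}$. For $0\le j\le L_2$, define
$$c_j(m,y)=\min\Big\{1,\sum_{l=1}^jr(X_m,X_{L_1+l},y)\Big\},\qquad F_j=\frac1{Mt}\sum_{m\le L_1}\sum_yW^n(y|X_m)c_j(m,y).$$
By (1), $P_{\rm e}/t\ge F_{L_2}/2$. Since $\min\{1,c+r\}-c\ge(1-c)r$ for $c,r\in[0,1]$, we have $F_j-F_{j-1}\ge K(X_{L_1+j})$, where
$$K(x')=\frac1{Mt}\sum_{m\le L_1}\sum_yW^n(y|X_m)\big(1-c_{j-1}(m,y)\big)r(X_m,x',y).$$
The function $K$ depends only on codewords that precede $X_{L_1+j}$.

Let $S=\{x':K(x')>1\}$. In (8), use $\min\{1,z\}\le c+(1-c)z$ with $c=c_{j-1}(m,y)$. This gives
$$H_{L_1}(S)\le F_{j-1}+M\sum_{x'\notin S}Q^n(x')K(x').$$
Adding $MQ^n(S)$ to both sides, we obtain
$$D_{L_1}\le F_{j-1}+M\sum_{x'}Q^n(x')\min\{1,K(x')\}.$$
Hence (6) holds with $D=D_{L_1}$. Lemma 1 with $s=1/2$ yields
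$$\mathbb E\big[e^{-P_{\rm e}/t}\,\big|\,X_1,\dots,X_{L_1}\big]\le e^{-s_1D_{L_1}},\qquad s_1=\tfrac12(1-e^{-\alpha/2})>0.135.\tag{16}$$

*Step 2: exposing the transmitted codewords.* Each $f_x$ is a nonnegative combination of concave functions of measures of $S^c$. It is therefore submodular:
$$f_x(S)+f_x(S')\ge f_x(S\cap S')+f_x(S\cup S').$$
Condition on $X_1,\dots,X_{i-1}$ and write $H=H_{i-1}$. Let $B_0$ minimize $\frac12MQ^n(\cdot)+H(\cdot)$. This minimum is at most $D_{i-1}$, so
$$MQ^n(B_0)\le2D_{i-1}.\tag{17}$$
For any $S$, submodularity and then the minimality of $B_0$ give
$$H(S)\ge H(S\cap B_0)+H(S\cup B_0)-H(B_0)\ge H(S\cap B_0)-\tfrac12MQ^n(S\setminus B_0).$$
Consequently $MQ^n(S)+H(S)\ge D_{i-1}+\frac12MQ^n(S\setminus B_0)$. Also $f_x(S)\ge f_x(B_0\cup(S\setminus B_0))$, because $f_x$ is nonincreasing. Minimizing over $S$, we find
$$D_i-D_{i-1}\ge\tfrac12\psi(X_i),\qquad\psi(x)=\min_S\Big\{MQ^n(S)+\frac{f_x(B_0\cup S)}{Mt}\Big\}.\tag{18}$$

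Now let $B=B_0\cup\{x:\psi(x)>1\}$. Let $G_x$ be a minimizer in (18) if $\psi(x)\le1$, and let it be empty otherwise. Substituting this pair in the definition of $\Phi$ gives
$$\Phi(t)\le MQ^n(B_0)+M\sum_xQ^n(x)\min\{1,\psi(x)\}.\tag{19}$$
Combining (17)–(19),
$$M\,\mathbb E\big[\min\{1,D_i-D_{i-1}\}\,\big|\,X_1,\dots,X_{i-1}\big]\ge\tfrac12\Phi(t)-D_{i-1}.$$
A second application of Lemma 1 gives
$$\mathbb E[e^{-s_1D_{L_1}}]\le\exp\big\{-\tfrac12s_1(1-e^{-\alpha/3})\Phi(t)\big\}.$$
Since $1-e^{-\alpha/3}>0.189$, the coefficient of $\Phi(t)$ exceeds $1/80$ in absolute value. With (16), this proves (15).

*c) Derivation of (13).* Let $(B,G)$ attain (10), and put $g=M^2\mathbb P[(X,X')\in G]$. Let $\bar G$ be the union of $G$ and its transpose, and let
$$\bar B=B\cup\{x:Q^n(\bar G_x)>1/(4M)\}.$$
By Markov's inequality, $MQ^n(\bar B)\le MQ^n(B)+8g\le8u\le M/4$.

Define a law $\tilde{\mathbb P}$ on codes by drawing $X_j$ from $Q^n$ conditioned to avoid $\bar B\cup\bigcup_{i<j}\bar G_{X_i}$. The avoided set has $Q^n$-probability $z_j\le\frac14+\frac14$. So the conditional law of each codeword is at most $2Q^n$, and the law of each pair is at most $4\,Q^n\times Q^n$. The resulting code is clean, and hence
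$$\tilde{\mathbb E}[P_{\rm e}]\le\tilde{\mathbb E}[U]\le4\varepsilon_n(M,u).$$
Under $\tilde{\mathbb P}$, the log-likelihood ratio $\Lambda=\log(d\tilde{\mathbb P}/d\mathbb P)=-\sum_j\log(1-z_j)$ is nonnegative, and
$$\tilde{\mathbb E}[\Lambda]\le2\sum_j\tilde{\mathbb E}[z_j]\le2MQ^n(\bar B)+4\binom M2\mathbb P[(X,X')\in\bar G]\le2MQ^n(B)+20g\le20u.$$
By Markov's inequality, the event $\{P_{\rm e}\le8\varepsilon_n(M,u),\ \Lambda\le80u\}$ has $\tilde{\mathbb P}$-probability at least $1/4$. Its $\mathbb P$-probability is therefore at least $e^{-80u}/4$. ∎

We now pass to exponents. For $M'\le M$, Definition 1 gives
$$\varepsilon_n(M',u)\le\varepsilon_n(M',uM'/M)\le\varepsilon_n(M,u).\tag{20}$$

**Definition 2.** For $R>0$, let
$$E^*(R)=\liminf_{n\to\infty}-\frac1n\log\varepsilon_n(\lceil e^{nR}\rceil,1)\in[0,\infty].$$

By (20), $E^*$ is nonincreasing. Its one-sided limits $E^*(R^\pm)$ thus agree outside a countable set of rates.

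**Theorem 2.** *For every sequence of channels, codeword distributions and decoders, with probability one,*
$$\liminf_nE_n\ge E^*(R^+)\quad\text{if the ensemble is pairwise independent},$$
$$\liminf_nE_n\le E^*(R^-)\quad\text{if the ensemble is independent}.$$
*The same holds with $\limsup$ in place of $\liminf$, both here and in Definition 2.*

*Proof.* Take $0<R'<R<R''$, $M'=\lceil e^{nR'}\rceil$ and $M''=\lceil e^{nR''}\rceil$. For large $n$, (20) gives
$$\varepsilon_n(M_n,n^{-2})\le\varepsilon_n(M'',1),\qquad\varepsilon_n(M_n,n)\ge\varepsilon_n(M',1).$$
By (11) and (12), respectively,
$$\mathbb P[P_{\rm e}>n^2\varepsilon_n(M'',1)]\le2n^{-2},\qquad\mathbb P[P_{\rm e}<\varepsilon_n(M',1)/160]\le e^{-n/160}.$$
Apply the Borel–Cantelli lemma, and let $R',R''\to R$ along sequences. ∎

**Remark 1.** Theorem 1(a) contains (5). Under ML decoding, $\sum_yW^n(y|x)r(x,x',y)\le Z_n(x,x')$. The choice $B=\emptyset$, $G=\{Z_n>Mt\}$ therefore gives
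$$\kappa+\frac{\rm rcu}t\le M^2\,\mathbb E\Big[\min\Big\{1,\frac{Z_n}{Mt}\Big\}\Big]\le M^2(Mt)^{-1/\lambda}e^{-nE_{\rm x}^n(\lambda)/\lambda}.$$
The choice $B=G=\emptyset$ gives $\kappa+{\rm rcu}/t\le M^\rho e^{-nE_0^n(\rho)}/t$, using $\min\{1,z\}\le z^\rho$ and $r\le(W^n(y|x')/W^n(y|x))^{1/(1+\rho)}$. Setting these bounds equal to $1/\gamma$ yields the two terms of (5). Setting them equal to $1$ yields
$$\varepsilon_n(M,1)\le e^{-nE^n_{\rm lb}(R_n)}.\tag{21}$$

**Remark 2.** At continuity points of $E^*$, no larger exponent is valid for all pairwise-independent ensembles with marginal $Q^n$, since the independent ensemble is one of them. The converse does need more than pairwise independence. Random cosets of random linear codes are pairwise independent, and they typically attain the expurgated exponent of the BSC [3].

If every code has $P_{\rm e}\ge e^{-cn}$ for a constant $c$, then an almost sure limit of $E_n$ is also the limit of $\mathbb E[E_n]$. The latter is the definition of the typical exponent used in [1], [5], [6].

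**Remark 3.** Theorems 1 and 2 extend to standard Borel alphabets, with integrals and with infima over measurable sets. Indeed, $|f_x(S)-f_x(S')|\le MQ^n(S\triangle S')$. The infima defining $D_i$ and $\psi$ may thus be taken over a countable generating algebra, which makes them, and a choice of near-minimizers $G_x$, measurable. Using $\eta$-minimizers in Step 2 changes the inequality to which Lemma 1 is applied by $O(M\eta)$, and we let $\eta\to0$. Parts (a) and (c) follow by the same limit.

### A. Mismatched Decoder

The improvement over [1] can be infinite, even for a memoryless channel. Consider the noiseless channel on $\{0,1,\dots,50\}$, with i.i.d. inputs, $Q(0)=1/2$ and $Q(a)=1/100$ for $a\ne0$. Use the product metric with $q(a',b)=\mathbf 1\{a'\in\{0,b\}\}$, and let $R=0.35$. Then $x'$ competes with $x$ exactly when every nonzero letter of $x'$ agrees with $x$.

The all-zero word has probability $2^{-n}$ and competes with every word. Hence the mismatched versions of (2) and (3) in [1, Sec. III-A] are at most $\lambda\log2$ and $\rho\log2$. Since $R<\log2<2R$, the exponent guaranteed there is at most $\log2-R<0.344$.

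Let $w(x)$ count the nonzero letters of $x$. Take $B=\{w<n/10\}$, and let $G$ be the set of competing pairs with $x'\notin B$. The Chernoff bound gives $Q^n(B)\le e^{-0.368n}$, and
$$\mathbb P[(X,X')\in G]=\mathbb E\big[100^{-w(X')}\mathbf 1\{X'\notin B\}\big]\le10^{-n/10}\,\mathbb E\big[10^{-w(X')}\big]\le e^{-0.828n}.$$
So $\kappa(B,G)\to0$ and ${\rm rcu}(B,G)=0$. Thus $E^*(R)=\infty$, and by (11) the typical code makes no errors.

### B. A Lower Bound on $\varepsilon_n$

Any choice of $B,G$ with $\kappa\le u$ bounds $\varepsilon_n(M,u)$ from above. The next lemma bounds it from below.

**Lemma 2.** *Let $P$ be a distribution on triples $(x,x',y)$, and let $\nu,\beta>0$. Suppose that, everywhere,*
$$\nu P_X(x)\le MQ^n(x),\quad\nu P_{X'}(x')\le MQ^n(x'),\quad\nu P_{XX'}(x,x')\le M^2Q^n(x)Q^n(x'),\tag{22}$$
$$\beta P_{XY}(x,y)\le Q^n(x)W^n(y|x),\quad\beta P(x,x',y)\le MQ^n(x)Q^n(x')W^n(y|x)r(x,x',y).\tag{23}$$
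*Then $\varepsilon_n(M,u)\ge\beta(1-2u/\nu)$.*

*Proof.* Let $\kappa(B,G)\le u$, and let $\mathcal A$ be the set of triples with $x,x'\notin B$ and $(x,x')\notin G$. By (22), $P(\mathcal A)\ge1-2u/\nu$. By (23), the term of ${\rm rcu}(B,G)$ indexed by $(x,y)$ is at least $\beta\sum_{x':(x,x',y)\in\mathcal A}P(x,x',y)$, whichever argument attains the minimum in (8). Sum over $(x,y)$. ∎

## IV. Memoryless Channels

In this section $W$ is a DMC, $Q$ has full support, and the codewords are independent. We write $QW$ for $Q(a)W(b|a)$ and $QQW$ for $Q(a)Q(a')W(b|a)$.

### A. i.i.d. and Constant-Composition Ensembles

Consider the stochastic decoder of [5], [7], with metric $q^n(x,y)=e^{ng(\hat P_{xy})}$. Here $\hat P_{xy}$ is the joint type and $g$ is continuous. This also covers ML decoding when $W>0$, because the metric $q^n=W^n$ gives an error probability between that of ML decoding and twice it [17].

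Let $\mathcal P$ be the set of distributions on $\mathcal X^2\times\mathcal Y$ with $P_{XY}\ll QW$. For the constant-composition ensemble, with compositions tending to $Q$, we also require $P_X=P_{X'}=Q$. Define
$$N(P)=\min\{R-D(P_X\|Q),\ R-D(P_{X'}\|Q),\ 2R-D(P_{XX'}\|Q\times Q)\},$$
$$J(P)=\max\{D(P_{XY}\|QW),\ D(P\|QQW)+[g(P_{XY})-g(P_{X'Y})]_+-R\},$$
$$E(R,\theta)=\min\{J(P):P\in\mathcal P,\ N(P)\ge\theta\},\qquad0\le\theta<R.$$

**Theorem 3.** *For both ensembles, $E_n\to E(R,0)$ almost surely. If $E(R,\theta)=E$ has a unique solution $\theta\in[0,R)$, and $\theta>0$, then*
$$\lim_{n\to\infty}\frac1n\log\big(-\log\mathbb P[E_n\ge E]\big)=\theta.\tag{24}$$

*Proof.* The set $\mathcal P$ is compact and convex. On it, $J$ is continuous, $N$ is continuous and concave, and $N(QQW)=R$. Mixing a minimizer with $QQW$ shows that $E(R,\theta)=\inf\{J(P):N(P)>\theta\}$. Together with compactness, this makes $E(R,\cdot)$ continuous.

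We claim that, for $0\le\theta<R$ and $u_n=e^{n\theta+o(n)}$,
$$-\tfrac1n\log\varepsilon_n(M_n,u_n)\to E(R,\theta).\tag{25}$$
In both ensembles, $Q^n(x)=e^{o(n)}\prod_iQ(x_i)$ on the support, so the usual estimates for type classes apply.

Fix $\eta>0$. Let $B$ consist of the type classes with $R-D(P_X\|Q)<\theta-\eta$. Let $G$ consist of the joint type classes with $2R-D(P_{XX'}\|Q\times Q)<\theta-\eta$. Then $\kappa(B,G)\le u_n$ for large $n$. Each remaining type $P$ of a triple has $N(P)\ge\theta-\eta$. By subadditivity of $\min\{1,\cdot\}$, it contributes at most $e^{-nJ(P)+o(n)}$ to ${\rm rcu}(B,G)$. There are polynomially many types. Letting $n\to\infty$ and $\eta\to0$, compactness shows that the lower limit in (25) is at least $E(R,\theta)$.

Conversely, let $P\in\mathcal P$ have $N(P)>\theta$. Choose types $P_n\to P$ that are compatible with the ensemble and with the support of $W$. The uniform distribution on the type class of $P_n$ has uniform marginals on the corresponding type classes. It therefore satisfies Lemma 2 with $\nu=e^{nN(P)+o(n)}$ and $\beta=e^{-nJ(P)+o(n)}$. This proves (25).

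The almost sure limit follows from (11) with $u=n^{-2}$, from (12) with $u=n$, and from the Borel–Cantelli lemma.

For (24), take $0<\theta'<\theta<\theta''<R$, so that $E(R,\theta')<E<E(R,\theta'')$. By (12), (13) and (25), for large $n$,
$$\tfrac14\exp(-80e^{n\theta''})\le\mathbb P[E_n\ge E]\le\exp(-e^{n\theta'}/160).$$
Let $\theta',\theta''\to\theta$. ∎

**Remark 4.** Equation (24) determines the rate that [7] bounds from the two sides. It applies to all but countably many $E$ strictly between $E(R,0)$ and $E(R,R^-)$. If $g$ is linear, then $E(R,\cdot)$ is convex and there are no exceptions.

For constant composition, the typical exponent was already known in another form [5], [7]. For the i.i.d. ensemble, the first and third terms of $N$ appear in the achievability analysis of [6]. The second term excludes improbable competitors, which is the effect seen in Section III-A.

### B. Maximum-Likelihood Decoding

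For the i.i.d. ensemble, (2)–(4) do not depend on $n$, and we drop the superscript. The function $E_{\rm lb}$ is convex and nonincreasing, so it has at most one discontinuity on $R>0$.

**Theorem 4.** *Consider the i.i.d. ensemble with ML decoding.*

*(a) For every DMC, $E_n\to E_{\rm lb}(R)$ almost surely at each continuity point of $E_{\rm lb}$.*

*(b) Suppose that $W>0$, $0<2R<E_{\rm x}'(1)$ and $M_n=\lceil e^{nR}\rceil$. Let $\lambda>1$ solve $E_{\rm x}'(\lambda)=2R$. Then*
$$E_n=E_{\rm ex}(2R)+R+\frac{1+\lambda}2\,\frac{\log n}n+\frac{\xi_n}n,\tag{26}$$
*where the sequence $\xi_n$ is bounded in probability.*

Part (a) settles the question of exactness at intermediate rates raised in [6, Sec. 3.2]. It was conjectured there that, below the critical rate, the bound of [6] gains nothing from going beyond pairwise error events. By Remark 2, part (a) confirms this for channels with zero-error capacity zero.

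Part (b) improves (5) even where its exponent is correct: the negative correction in (5) is replaced by a positive term with the exact coefficient. The closest earlier result we know is the $O(n^{-1/2})$ upper bound on the prefactor for expurgated codes in [11].

Part (b) is proved in Appendix B. Part (a) follows from Theorem 2, (21) and the next lemma. For later use, the lemma allows kernels whose rows sum to at most one. For such a kernel $V$, the error probability and the functions $E^V_{\rm x},E^V_0,E^V_{\rm lb}$ are defined by the same sums as before.

**Lemma 3.** *Let $V$ be a nonzero substochastic kernel, used memorylessly with ML decoding and independent i.i.d. codewords. Then $\limsup_nE_n\le E^V_{\rm lb}(R^-)$ almost surely.*

*Proof.* See Appendix A. ∎

## V. Finite-State Channels

Consider a channel with $A$ states. Let $p(b,\sigma|a,s)$ be the probability of output $b$ and next state $\sigma$, given input $a$ and state $s$. Let $p_n(y,\sigma|x,s)$ be its $n$-step version. As in [1], [2], set
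$$W^n(y|x)=\frac1A\sum_{s,\sigma}p_n(y,\sigma|x,s).$$
We use ML decoding for $W^n$, and independent i.i.d. codewords with $Q$ of full support. Theorem 2 gives the typical exponent of every such channel. We now ask when it equals $E_{\rm lb}$.

### A. A Strict Improvement

Let the input be two uniform bits. Let there be two states, which never change and have disjoint output alphabets. In state 1, the output is the first bit. In state 2, the input is delivered intact, except that it is erased with probability $1/9$. Take $R=1/3$.

The functions (2) of the two component channels are
$$E_{{\rm x},1}(\lambda)=\lambda\log2,\qquad E_{{\rm x},2}(\lambda)=-\lambda\log\big(\tfrac14+\tfrac34\,9^{-1/\lambda}\big).$$
Both equal $2\log2$ at $\lambda=2$. Since $Z_n$ is the average of the two component coefficients, $E^n_{\rm x}\le\min_iE_{{\rm x},i}+\frac{\log2}n$.

Now $E_{{\rm x},1}'=\log2>2R$, while by concavity $E_{{\rm x},2}'\le E_{{\rm x},2}'(1)=\frac12\log3<2R$. So $\min_iE_{{\rm x},i}(\lambda)-(2\lambda-1)R$ is largest at $\lambda=2$. Also $E_0^n(\rho)\le\rho\log2+\frac{\log2}n$. Hence
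$$E_{\rm lb}(1/3)\le2\log2-1<0.387.$$

Let $G$ be the set of pairs whose first bits agree in every position. Then $\kappa(\emptyset,G)=M^22^{-n}\to0$ and ${\rm rcu}(\emptyset,G)\le M3^{-n}$. Therefore
$$E^*(1/3)\ge\log3-\tfrac13>0.765.$$
The loss in (4) comes from using one parameter $\lambda$ for both states.

### B. Channels for Which $E_{\rm lb}$ Is Exact

Form a directed graph on ordered pairs of states. It has an edge $(s,s')\to(\sigma,\sigma')$ if $p(b,\sigma|a,s)\,p(b,\sigma'|a',s')>0$ for some $a,a',b$. Call a pair *active* if $s=s'$, or if it has both an incoming and an outgoing edge. Call the channel *pair-mixing* if, for some $K\ge1$, there is a path of exactly $K$ edges from every active pair to every active pair.

This class includes finite intersymbol-interference channels with positive output probabilities. It also includes channels whose state is an irreducible aperiodic Markov chain that selects a DMC, provided that these DMCs either share an output letter or have pairwise disjoint output alphabets. The Gilbert–Elliott channel and the numerical example of [1] are of this kind.

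**Theorem 5.** *For a pair-mixing channel, $E_n\to E_{\rm lb}(R)$ almost surely at each continuity point of $E_{\rm lb}$.*

Fix a state $s^*$. For $\ell\ge1$, let $k=\ell+2$ and $m=\ell+2K$. Regard $V(y|x)=p_m(y,s^*|x,s^*)$ as a single-letter kernel from $\mathcal X^m$ to $\mathcal Y^m$.

**Lemma 4.** *For a pair-mixing channel, there is a constant $C$ such that, for all $\ell\ge1$, $\lambda\ge1$ and $0\le\rho\le1$,*
$$E^V_{\rm x}(\lambda)\le kE^k_{\rm x}(\lambda)+C\lambda,\qquad E^V_0(\rho)\le kE^k_0(\rho)+C.$$

*Proof.* See Appendix C. ∎

*Proof of Theorem 5.* Theorem 2 and (21) give $\liminf_nE_n\ge E_{\rm lb}(R^+)$.

For the converse, extend the codewords by i.i.d. letters to length $jm$, where $j=\lceil n/m\rceil$. This cannot increase the ML error probability, because the additional outputs may be ignored. With uniform tie-breaking, the error probability of the extended code is
$$\frac1M\sum_y\min_i\sum_{i'\ne i}W^{jm}(y|x_{i'}).$$
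This expression is nondecreasing and homogeneous in the kernel. Moreover $W^{jm}\ge V^{\otimes j}/A$. Apply Lemma 3 to $V$ at rate $mR$, along each residue class of $n$ modulo $m$. For $0<R'<R$, almost surely,
$$\limsup_nE_n\le\frac1mE^V_{\rm lb}(mR')\le E^k_{\rm lb}\Big(R'-\frac Cm\Big)+\frac Cm.$$
The second inequality uses Lemma 4, $k\le m$, $\lambda\le2\lambda-1$ and $E^k_{\rm x},E^k_0\ge0$. Taking the lower limit as $\ell\to\infty$, and then letting $R'\uparrow R$, gives $\limsup_nE_n\le E_{\rm lb}(R^-)$. ∎

## Appendix

### A. Proof of Lemma 3

The proofs of (12) and Lemma 2 do not use the normalization of the channel, so both apply to $V$. We drop the superscript $V$. Define the distributions
$$P_\lambda(a,a',b)\propto Q(a)Q(a')Z(a,a')^{\frac1\lambda-1}\sqrt{V(b|a)V(b|a')},$$
$$\bar P_\rho(a,a',b)\propto Q(a)Q(a')\big(V(b|a)V(b|a')\big)^{\frac1{1+\rho}}\Big(\sum_{a''}Q(a'')V(b|a'')^{\frac1{1+\rho}}\Big)^{\rho-1},$$
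both supported on $\{V(b|a)V(b|a')>0\}$. They are symmetric in $(a,a')$, and $P_1=\bar P_1$.

For $P=P_\lambda$, differentiation of (2) and symmetry give
$$D(P_{XX'}\|Q\times Q)=E_{\rm x}'(\lambda),\qquad D(P\|QQV)=d+E_{\rm x}'(\lambda),\tag{27}$$
where $d=-\mathbb E_P[\log Z]=E_{\rm x}(\lambda)-\lambda E_{\rm x}'(\lambda)$. By the chain rule and convexity, $D(P\|QQV)-D(P_{XY}\|QV)\ge D(P_{XX'}\|Q\times Q)-D(P_X\|Q)$. Hence
$$D(P_{XY}\|QV)\le d+D(P_X\|Q).\tag{28}$$

For $P=\bar P_\rho$, the two inputs are conditionally i.i.d. given $Y$, and $E_0'(\rho)=D(P_{X|Y}\|Q|P_Y)$. It follows that
$$D(P_{XX'}\|Q\times Q)\le2E_0',\quad D(P_{XY}\|QV)=E_0-\rho E_0',\quad D(P\|QQV)=E_0+(1-\rho)E_0'.\tag{29}$$
Finally, every symmetric $P$ satisfies
$$D(P_{XX'}\|Q\times Q)=2D(P_X\|Q)+I_P(X;X').\tag{30}$$

Fix $0<R'<R$ with $2R'\ne\lim_{\lambda\to\infty}E_{\rm x}'(\lambda)$. We may assume that $E_{\rm lb}(R')<\infty$, which forces this limit to be less than $2R'$. We claim that one of the above distributions satisfies
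$$D(P_{XX'}\|Q\times Q)\le2R',\qquad\max\{D(P_{XY}\|QV),\,D(P\|QQV)-R'\}\le E_{\rm lb}(R').\tag{31}$$

If $E_{\rm x}'(1)>2R'$, take $P_\lambda$ with $E_{\rm x}'(\lambda)=2R'$. By (27), (28) and (30), the maximum in (31) is $d+R'=E_{\rm x}(\lambda)-(2\lambda-1)R'$.

Otherwise take $\bar P_\rho$, where $\rho$ maximizes $E_0(\rho)-\rho R'$ on $[0,1]$. By (29) and the optimality of $\rho$, the maximum in (31) is $E_0-\rho E_0'+[E_0'-R']_+=E_0-\rho R'$. The first condition in (31) follows from $E_0'(\rho)\le R'$ if $\rho<1$, and from (27) if $\rho=1$. This proves the claim.

Let $\mathcal T$ be the set of triples in the support of $P^{\otimes n}$ whose type is within $n^{-1/3}$ of $P$ and for which $V^{\otimes n}(y|x')\ge V^{\otimes n}(y|x)$. By symmetry and Hoeffding's inequality, $P^{\otimes n}(\mathcal T)\ge1/3$ for large $n$. On $\mathcal T$, the log-likelihood ratios relevant to (22) and (23) equal $n$ times the corresponding divergences, up to $o(n)$.

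By (30) and (31), the law $P^{\otimes n}(\cdot|\mathcal T)$ therefore satisfies Lemma 2 with $\nu=e^{n(R-R')+o(n)}$ and $\beta=e^{-nE_{\rm lb}(R')+o(n)}$. Use (12) with $u=n$ and the Borel–Cantelli lemma, and let $R'\uparrow R$. ∎

### B. Proof of Theorem 4(b)

Since $Z>0$, we have $E_{\rm x}'(\lambda)\to0$ as $\lambda\to\infty$, so the required $\lambda$ exists. Let $P=P_\lambda$ and $d$ be as in Appendix A, with $V=W$, and write $P^n=P^{\otimes n}$. Then $d>0$ and $E_{\rm ex}(2R)+R=R+d$. Define
$$t_n=n^{-\frac{1+\lambda}2}e^{-n(R+d)},\qquad T=-\log Z_n(x,x')-nd-\frac\lambda2\log n,\qquad L=\log\frac{W^n(y|x')}{W^n(y|x)}.$$
We must show that $\log(P_{\rm e}/t_n)$ is bounded in probability. The definition of $P_\lambda$ and the identity $E_{\rm x}(\lambda)=d+2\lambda R$ give
$$e^{2nR}Q^n(x)Q^n(x')=\sqrt n\,e^{T/\lambda}P^n(x,x'),\tag{32}$$
$$e^{nR}Q^n(x)Q^n(x')W^n(y|x)=n\,t_n\,e^{-(1-1/\lambda)T-L/2}P^n(x,x',y).\tag{33}$$
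Fix $h>0$. Below, $n$ is large depending on $h$, and $C$ denotes constants independent of $h$ and $n$.

Consider a sum of $n$ independent, uniformly bounded variables whose total variance is at least a constant times $n$. By the Berry–Esseen theorem [18, Sec. XVI.5], its distribution function is uniformly within $O(n^{-1/2})$ of the matching Gaussian one. Hence, for any sufficiently large constant $\Delta$, every interval of length $\Delta$ has probability at most $C/\sqrt n$. If the interval lies within $\sqrt n$ of the mean, its probability is also at least $1/\sqrt n$. We apply this under $P^n$, with a common $\Delta$, to three sums.

1. *The sum $T$.* Its mean is $-\frac\lambda2\log n$. Its variance is linear in $n$, because $Z(a,a)=1$ and $Z\not\equiv1$.
2. *The sum $L$, given a pair $(x,x')$ with $T\ge-h$.* Here $-\log Z_n\ge nd/2$, so a positive fraction of the positions have $W(\cdot|x_i)\ne W(\cdot|x_i')$. Each such position contributes a variance bounded away from zero.
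3. *The sum $L$, given $y$ and the unordered pairs $\{x_i,x_i'\}$.* This conditioning determines $T$. By the symmetry of $P$, the terms of $L$ have independent uniform signs, so its mean is zero. Its variance is linear in $n$, except on an event of exponentially small probability.

*Upper bound.* Let $B=\emptyset$ and $G=\{T<-h\}$. Sum (32) and (33) over intervals of length $\Delta$, using items 1 and 2. The resulting geometric series converge because $\lambda>1$, and
$$\kappa\le Ce^{-h/\lambda},\qquad{\rm rcu}\le2nt_n\,\mathbb E_{P^n}\big[e^{-(1-1/\lambda)T-L/2}\mathbf 1\{T\ge-h,\ L\ge0\}\big]\le Ce^ht_n.$$
By (14), $\mathbb P[P_{\rm e}\ge e^{2h}t_n]\le Ce^{-h/\lambda}$.

*Lower bound.* Let $\mathcal T$ be the set of triples with $h\le T\le h+\Delta$, with $0\le L\le\Delta$, and with type within $n^{-1/3}$ of $P$. Items 1 and 3 and Hoeffding's inequality give $P^n(\mathcal T)\ge1/(2n)$. Put $P'=P^n(\cdot|\mathcal T)$, so that $P'\le2nP^n$. By item 2, (32) and (33),
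$$P'(x,x')\le Ce^{-h/\lambda}M^2Q^n(x)Q^n(x'),$$
$$P'(x,x',y)\le Ce^ht_n^{-1}MQ^n(x)Q^n(x')W^n(y|x)r(x,x',y).$$
These are the last conditions in (22) and (23), with $\nu=e^{h/\lambda}/C$ and $\beta=e^{-h}t_n/C$.

For the other three conditions, note that $I_P(X;X')>0$. Otherwise $Z^{1/\lambda}$ would have rank one, and its unit diagonal and symmetry would force $Z\equiv1$. So (30) gives $D(P_X\|Q)<R$, and (28) gives $D(P_{XY}\|QW)<R+d$. By the restriction on types, the three conditions hold with an exponential margin.

Lemma 2 and (12), with $u=\nu/4$, now give
$$\mathbb P[P_{\rm e}<\beta/320]\le e^{-\nu/640}.$$
Both tail bounds vanish as $h\to\infty$, which proves (26). ∎

### C. Proof of Lemma 4

Let $c\in(0,1]$ be a lower bound on all positive values of $p_K$ and on all values of $Q^K$. For a word $x$ of length $k$, let $\bar x$ denote its central $\ell$ letters. Then
$$W^k(y|x)=\sum_{s,\sigma}\varphi(y_1,s|x_1)\,p_\ell(\bar y,\sigma|\bar x,s)\,\chi(y_k|x_k,\sigma),\tag{34}$$
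where $\varphi(b,s|a)=\frac1A\sum_{s_0}p(b,s|a,s_0)$ and $\chi(b|a,\sigma)=\sum_{s}p(b,s|a,\sigma)$. For $\omega=(s,s',\sigma,\sigma')$, put
$$\zeta_\omega(\bar x,\bar x')=\sum_{\bar y}\sqrt{p_\ell(\bar y,\sigma|\bar x,s)\,p_\ell(\bar y,\sigma'|\bar x',s')}.$$

Insert (34) in $Z_k$ and use subadditivity of the square root. The sums over $y_1$ and $y_k$ are at most one by the Cauchy–Schwarz inequality. The term indexed by $\omega$ vanishes unless each of $(s,s')$ and $(\sigma,\sigma')$ has an incoming and an outgoing edge. Hence, for some $\omega$ whose two pairs are active,
$$e^{-kE^k_{\rm x}(\lambda)/\lambda}\le A^4\,\mathbb E[\zeta_\omega^{1/\lambda}].$$

Choose paths of $K$ edges from $(s^*,s^*)$ to $(s,s')$, and from $(\sigma,\sigma')$ to $(s^*,s^*)$. Each path supplies two input words and a common output word. With probability at least $c^4$, two independent inputs of length $m$ have these input words as their prefixes and suffixes. This event is independent of the central letters. On it, the Bhattacharyya coefficient of $V$ is at least $c^2\zeta_\omega$. Therefore
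$$e^{-E^V_{\rm x}(\lambda)/\lambda}\ge c^6\,\mathbb E[\zeta_\omega^{1/\lambda}],$$
which proves the first inequality.

For the second, let $\Gamma(U)$ denote the sum inside the logarithm in (3), evaluated for a kernel $U$. By (34), $W^k(y|x)\le\sum_{s,\sigma}p_\ell(\bar y,\sigma|\bar x,s)$. Subadditivity of $z^{1/(1+\rho)}$ and convexity of $z^{1+\rho}$ give, for some $s,\sigma$,
$$\Gamma(W^k)\le|\mathcal Y|^2A^4\,\Gamma\big(p_\ell(\cdot,\sigma|\cdot,s)\big).$$
Diagonal pairs are active, so there are input–output words of length $K$ leading from $s^*$ to $s$ and from $\sigma$ to $s^*$. Keeping only these prefixes and suffixes gives $\Gamma(V)\ge c^6\,\Gamma(p_\ell(\cdot,\sigma|\cdot,s))$. The lemma follows with $C=\log(|\mathcal Y|^2A^4c^{-6})$. ∎

## References

[1] G. Cocco, A. Guillén i Fàbregas and J. Font-Segura, "Typical error exponents: A dual domain derivation," arXiv:2203.15607, 2022.

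[2] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[3] A. Barg and G. D. Forney, Jr., "Random codes: Minimum distances and error exponents," *IEEE Trans. Inf. Theory*, 2002.

[4] A. Nazari, A. Anastasopoulos and S. S. Pradhan, "Error exponent for multiple-access channels: Lower bounds," *IEEE Trans. Inf. Theory*, 2014.

[5] N. Merhav, "Error exponents of typical random codes," *IEEE Trans. Inf. Theory*, 2018.

[6] N. Merhav, "A Lagrange-dual lower bound to the error exponent function of the typical random code," arXiv:1908.04024, 2019.

[7] R. Tamir, N. Merhav, N. Weinberger and A. Guillén i Fàbregas, "Large deviations behavior of the logarithmic error probability of random codes," *IEEE Trans. Inf. Theory*, 2020.

[8] L. V. Truong, G. Cocco, J. Font-Segura and A. Guillén i Fàbregas, "Concentration properties of random codes," arXiv:2203.07853, 2022.

[9] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

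[10] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "Ensemble-tight error exponents for mismatched decoders," *Proc. Allerton Conf.*, 2012.

[11] J. Scarlett, L. Peng, N. Merhav, A. Martinez and A. Guillén i Fàbregas, "Expurgated random-coding ensembles: Exponents, refinements and connections," *IEEE Trans. Inf. Theory*, 2014.

[12] I. Csiszár and J. Körner, "Graph decomposition: A new key to coding theorems," *IEEE Trans. Inf. Theory*, 1981.

[13] A. Somekh-Baruch, J. Scarlett and A. Guillén i Fàbregas, "Generalized random Gilbert-Varshamov codes," *IEEE Trans. Inf. Theory*, 2019.

[14] J. Vondrák, "A note on concentration of submodular functions," arXiv:1005.2791, 2010.

[15] S. Janson, "Poisson approximation for large deviations," *Random Structures Algorithms*, 1990.

[16] D. J. Kleitman and K. J. Winston, "On the number of graphs without 4-cycles," *Discrete Math.*, 1982.

[17] J. Liu, P. Cuff and S. Verdú, "On α-decodability and α-likelihood decoder," *Proc. Allerton Conf.*, 2017.

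[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.
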